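\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{From Algebraic to Logarithmic Excitation Trapping in Quantum
Transport with Long-Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a chain of $N$ nodes with couplings $R^{-\nu}$ and a trap at each end,
coherent trapping changes character at the dipolar value $\nu=3$. We prove,
for every trapping strength, that the mean survival probability decays as
$(t/N)^{-1/2}$ for $\nu>3$, as $(t/N)^{-1/\mu}$ with
$\mu=1+\sqrt{1+2/\ln2}$ for $\nu=3$, and only as a power of $\ln(t/N)$ for
$1<\nu<3$. In the last case the longest lifetime is a stretched exponential
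in $N$, and we determine the leading constants. The cause is a barrier which
the missing bonds create in front of each trap.
\end{abstract}
\maketitle

Chains of trapped ions, Rydberg atoms, and polar molecules carry excitations
through couplings that fall off as a power $R^{-\nu}$ of the distance
\cite{defenu}. A single excitation in such a chain performs a
continuous-time quantum walk (CTQW) \cite{farhi}. If some nodes absorb, the
survival probability becomes a probe of the transport. For nearest-neighbor
interactions (NNI) and absorbing ends, the slow decay rates scale as
$\gamma_l\propto l^\mu$ with $\mu=2$, and the survival probability falls as
$t^{-1/2}$ over a long time window \cite{rydberg,mpb,dhar}.

M\"ulken, Pernice, and Blumen \cite{mpb} discovered that long-range
interactions (LRI) slow this decay down, see also the review \cite{review}.
From chains of $N=100$ nodes, and from first-order expansions in the trapping
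strength and in $2^{-\nu}$, they inferred that LRI raise $\mu$ above $2$.
Later work on monitored walks with LRI includes the ring, where the long-time
exponent was found not to depend on $\nu$ \cite{roy1}, and first-detection
statistics \cite{roy2}. For the related oscillator chain damped at an end,
Becker, Menegaki, and Yu \cite{bmy} proved a gap of order $N^{-3}$ for weak
next-nearest-neighbor couplings and left truly long-range couplings open. To
our knowledge the large-$N$ behavior of the model of Ref.~\cite{mpb} has not
been determined for any finite $\nu$. One obstacle is that nonlocal lattice
operators can fail to have unique continuation \cite{frr,lsz}, so that even
the absence of states which never reach the traps needs proof.

Here we determine this behavior for all $\nu>1$ and all trapping strengths
$\Gamma>0$. The model of Ref.~\cite{mpb} is
\be
(\bH_0\psi)_n=\sum_{m=1,\,m\ne n}^{N}\frac{\psi_n-\psi_m}{|n-m|^{\nu}},
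\qquad \bH=\bH_0-i\Gamma\bP,\qquad
\bP=|1\rangle\langle1|+|N\rangle\langle N| .
\label{model}
\ee
We write $E_l$ for the eigenvalues of $\bH$ and order the rates
$\gamma_l=-{\rm Im}\,E_l$ increasingly. The mean survival probability is
\be
\Pi_M(t)=\frac1{N-2}\sum_{j,k=2}^{N-1}\big|\langle k|e^{-i\bH t}|j\rangle\big|^2 .
\ee
Throughout, $\nu$ and $\Gamma$ are fixed and $N$ is sufficiently large.
Constants $c,C>0$ depend only on $\nu$ and $\Gamma$, and $C_\eps$ also on a
small parameter $\eps$. The sign $\asymp$ means that the ratio of the two
sides lies between such constants, and $\sim$ that it tends to one. We put
\be
\alpha=\nu-1,\qquad \beta=(3-\nu)/2,\qquad a=(1-2^{3-\nu})\,\zeta(\nu-2),
\ee
with $a=\ln2$ at $\nu=3$.

Our results are as follows. {\it For $\nu\ge3$,}
\be
\gamma_l\asymp\frac{l^\mu}{N^{\mu+1}}\quad(1\le l\le N/2),\qquad
\Pi_M(t)\asymp\Big(\frac Nt\Big)^{1/\mu}\quad(N\le t\le N^{\mu+1}),
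\label{res1}
\ee
{\it where}
\be
\mu=2\quad(\nu>3),\qquad \mu=1+\sqrt{1+2/\ln2}=2.971\ldots\quad(\nu=3).
\label{mu}
\ee
{\it For $1<\nu<3$ there is no power law. As $N\to\infty$,}
\be
\ln\frac1{\gamma_1}\sim c_\nu N^{(3-\nu)/2},\qquad
c_\nu=\frac2{\sqrt{\alpha a}}\int_0^{1/2}
\sqrt{x^{-\alpha}+(1-x)^{-\alpha}-2^\nu}\;dx,
\label{res2}
\ee
{\it and if also $t/N\to\infty$ with $\ln t=o(N^\beta)$, then}
\be
\Pi_M(t)\sim\frac1\pi\left[\frac{b_\nu}{\ln(t/N)}\right]^{(\nu-1)/(3-\nu)},
\qquad b_\nu=(\alpha a)^{-1/\alpha}\,
{\rm B}\Big(\frac1\alpha-\frac12,\frac12\Big).
\label{res3}
\ee
Here B is the beta function. For $\nu=2$ one has $a=1/2$, which gives
$\ln(1/\gamma_1)\sim\sqrt{8N}$ and $\Pi_M(t)\sim2/\ln(t/N)$.

To see where these laws come from, we extend vectors by zero to $\mathbb Z$.
Let $\bT$ be the convolution with symbol
$\cE(\theta)=2\sum_{R\ge1}R^{-\nu}(1-\cos R\theta)$. On the chain,
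\be
\bH_0=\bT-V,\qquad V_n=v_n+v_{N+1-n},\qquad
v_n=\sum_{R\ge n}R^{-\nu}=\frac{n^{-\alpha}}\alpha+O(n^{-\nu}).
\ee
The potential $V$ counts the bonds cut off by the ends. It decreases on
$1\le n\le h\equiv\lceil N/2\rceil$. Writing $R^{-\alpha}$ as a Laplace
integral, with $x!$ the Euler factorial, gives
\be
\cE'(\theta)=2A(\theta)\sin\theta,\qquad
A(\theta)=\frac1{(\alpha-1)!}\int_0^\infty
\frac{y^{\alpha-1}\,dy}{2\cosh y-2\cos\theta}\ \ge\ A(\pi)=a .
\label{A}
\ee
The band is thus $[0,E_*]$ with $E_*=\cE(\pi)$. The function
$\omega(p)=E_*-\cE(\pi-p)$ is analytic in $\varsigma=2-2\cos p$ on $[0,4)$ and
obeys $a\varsigma\le\omega\le a\varsigma+C\varsigma^2$. Acting on
$u_n=(-1)^n\psi_n$, the operator $E_*-\bH_0$ becomes $\omega(p)+V$.

A state at a small distance $\lambda=E_*-E$ from the top of the band therefore
meets a repulsive barrier in front of each trap. For $\nu>3$ the barrier is
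short-ranged and $u_n$ grows as $n^s$ with $s=1$. For $\nu=3$ it is
$1/(2n^2)$, and $u_n$ grows as $n^s$ with $s(s-1)=1/(2\ln2)$. In both cases
$s=\mu/2<3/2$. For $\nu<3$ the state has to tunnel, with action
\be
S(\lambda)=\sum_{n\le h}\sqrt{(V_n-\lambda)_+/a}.
\ee
Similar envelope pictures are used for the short-wavelength modes of ion
chains \cite{morigi}. The picture alone is no proof, since algebraic couplings
might bypass the barrier and other parts of the band might decay more slowly.

We now make it rigorous. Call a real vector a {\it stationary state} if
\be
\psi_{N+1-n}=\pm\psi_n,\qquad (\bH_0-E)\psi=f\,(|1\rangle\pm|N\rangle),
\qquad 0\le E\le E_* ,
\label{stat}
\ee
and let $D=|f|+|\psi_1|$. We will show that every stationary state satisfies
\be
\frac{\|\psi\|^2}{N}\le D^2\times
\begin{cases}
C\,\big[(E+N^{-2})^{-1}+(\lambda+N^{-2})^{-s}\big],&\nu\ge3,\\
C_\eps\big[(E+N^{-2})^{-1}+e^{2(1+\eps)S(\lambda)}\big],&\nu<3.
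\end{cases}
\label{key1}
\ee
For the converse, let $E_*-\lambda_j$ be the eigenvalues of $\bH_0$, with
$\lambda_1\le\lambda_2\le\dots$ and normalized real eigenvectors $\psi^{(j)}$
of definite parity. We will show that
\be
\cW(\lambda)\equiv\sum_{\lambda_j\le\lambda}\big(\psi^{(j)}_1\big)^2\le
\begin{cases}
C\lambda^{s+1/2},&\nu\ge3,\ \lambda\ge N^{-2},\\
C_\eps\,e^{-2(1-\eps)S(\lambda)},&\nu<3.
\end{cases}
\label{key2}
\ee
The proofs rest on five auxiliary statements, (A)--(E).
Equations (\ref{res1})--(\ref{res3}) are then deduced from (\ref{key1}) and
(\ref{key2}).

We begin with the half-infinite chain, whose Hamiltonian $\bH_+$ is $\bH_0$
with $N=\infty$. We have $R^{-\nu}=\int_0^1r(y)y^{R-1}dy$ with
$r(y)=(-\ln y)^\alpha/\alpha!$, and we set $r(y)=0$ for $y\ge1$. If
$F(z)=\sum_n\psi_nz^{n-1}$, summing geometric series shows that the generating
function of $\bH_+\psi$ is
\be
{\cal L}F(z)=\int_0^1r(y)\left[\Big(\frac2{1-y}-\frac z{1-yz}\Big)F(z)
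-\frac{F(yz)}{1-y}-\frac{F(z)-F(y)}{z-y}\right]dy .
\label{L}
\ee

(A) {\it Let $F$ be analytic in the unit disk, with real coefficients, and let
${\cal L}F=EF$ on $(0,1)$ with $E\ge0$. Suppose that}
\be
\int_0^1(1-x)^\nu F^2dx<\infty,\qquad
|F|+(1-x)|F'|=o\big((1-x)^{-(\nu+1)/2}\big)\quad(x\to1).
\label{growth}
\ee
{\it Then $F(0)=0$ implies $F=0$.}

To prove this, put $\Phi=(1-x)F$. The bracket in (\ref{L}) vanishes for
$F=1/(1-z)$. Subtracting $\Phi(x)$ times this function and changing variables
in the term containing $F(xy)$ gives
\be
E\Phi(x)+\int_0^1k(x,y)\,[\Phi(x)-\Phi(y)]\,dy=0,\qquad
k(x,y)=\frac{1-x}{x-y}\;\frac{r(y)-r(y/x)}{1-y}.
\label{kernel}
\ee
The kernel decreases in $x$ on both sides of $x=y$. For $x<y$ this holds
because $r(y/x)=0$ and $(1-x)/(y-x)$ increases. For $x>y$ both factors are
positive and decreasing. Multiply (\ref{kernel}) by $2\Phi'(x)$ and integrate
by parts over $0<x<x_0$, using the primitive $[\Phi(x)-\Phi(y)]^2$. No term
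arises at $x=y$. After dropping nonnegative terms we are left with
\be
\int_0^1\frac{r(y)\Phi(y)^2}{y(1-y)}\,dy\le
\int_{x_0}^1|k(x_0,y)|\,[\Phi(x_0)-\Phi(y)]^2dy .
\ee
Let $\sigma=1-x_0$ and split the last integral at $1-\sigma/2$. It is at most
a constant times
$\sigma^{\alpha+2}\max_{[x_0,1-\sigma/2]}\Phi'^2+\sigma^\alpha\Phi(x_0)^2
+\int_{x_0}^1(1-y)^\nu F^2dy$.
By (\ref{growth}) this tends to zero with $\sigma$, so $\Phi=0$.

Condition (\ref{growth}) holds if $\sum n^{-\nu}\psi_n^2<\infty$, by the
Hilbert and Cauchy--Schwarz inequalities. By Cauchy's estimate it also holds
if $F$ is bounded in a sector around $(0,1)$.

We return to a stationary state on the finite chain and define
\be
d_n=\min(n,N+1-n),\quad X=D^2+\sum_nd_n^{-\nu}\psi_n^2,\quad
\kappa=\min(E,\lambda),\quad \eta_L=\sum_{R\ge1}R^{-\nu}\min(1,R/L).
\ee
For large $L$, $\eta_L$ is of order $L^{-\alpha}$, $L^{-1}\ln L$, or $L^{-1}$
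for $\alpha<1$, $\alpha=1$, or $\alpha>1$, respectively.

(B) {\it There is a constant $c_1>0$ such that}
\begin{gather}
\|\psi\|^2\le CNX/\kappa^2,\qquad
\|\psi\|^2\le CNX/(E+N^{-2})\quad\text{if }E\le E_*/2,\label{B1}\\
X\le C\Big(D^2+\max_{d_n\le L}\psi_n^2\Big)\quad\text{if }\eta_L\le c_1\kappa .
\label{B2}
\end{gather}

We use a lattice version of the multiplier method of Morawetz \cite{morawetz}.
Let $\rho_n>0$ depend only on $d_n$, and define $w_0,\dots,w_N$ by
$w_n-w_{n-1}=\rho_n$ and $w_0=-w_N$. Take the scalar product on $\mathbb Z$ of
$\bT\psi$ with $w_n\psi_{n+1}-w_{n-1}\psi_{n-1}$ and insert (\ref{stat}). The
term containing $E$ cancels, and
\be
\sum_{n,m}K_{nm}\psi_n\psi_m+\sum_{n<N}J_n\psi_n\psi_{n+1}=O\big(w_ND\sqrt X\big),
\qquad J_n=|w_n|\,\big|n^{-\nu}-(N-n)^{-\nu}\big| .
\label{mult}
\ee
The right side comes from the source and from the sites $0$ and $N+1$. The
matrix $K$ is symmetric, with $K_{nn}=\rho_n$ and, for $R=n-m\ge1$,
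\be
2K_{nm}=(R+1)^{-\nu}\sum_{j=m}^n\rho_j-(R-1)^{-\nu}\sum_{j=m+1}^{n-1}\rho_j ,
\label{K}
\ee
the last term being absent for $R=1$. For $\rho=1$ this is the convolution
with symbol $\Omega(\theta)=\cE'(\theta)\sin\theta$. By (\ref{A}), $A(\theta)$
is of order $\theta^{\alpha-2}$, $\ln(1/\theta)$, or $1$ at small $\theta$,
according as $\alpha<2$, $\alpha=2$, or $\alpha>2$. Hence
$\Omega\asymp\min(\cE,E_*-\cE)$, and
\be
\kappa\le C\Omega+|\cE-E|,\qquad
\cE\le C\Omega+C(\cE-E)^2\quad\text{if }E\le E_*/2 .
\label{symb}
\ee
For any vector $\xi$ on the chain, Hilbert's inequality bounds the part of
$\bT\xi$ outside the chain, so that
\be
\|(\bT-E)\xi\|\le\|(\bH_0-E)\xi\|+C\|d^{-\alpha}\xi\| .
\label{hilb}
\ee
In particular $\|(\bT-E)\psi\|^2\le C\max(1,N^{1-\alpha})X=o(N)X$. Equation
(\ref{mult}) with $\rho=1$ gives $\langle\psi,\Omega\psi\rangle\le CNX$. Now
(\ref{B1}) follows from (\ref{symb}), because $\langle\psi,\bT\psi\rangle$
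is at least $E\|\psi\|^2-D^2$ and at least $cN^{-2}\|\psi\|^2$.

For (\ref{B2}) take $\rho_n=(L+d_n)^{-\nu}$ and $\xi=\sqrt\rho\,\psi$. Then
$\|\xi\|^2\le X$ and $2w_N=\sum\rho_n\le CL^{-\alpha}\le C\eta_L$. Let $O_{nm}$
be the oscillation of $\rho$ between $n$ and $m$, and $R=|n-m|$. If
$R\le(L+d_n)/2$, then $O_{nm}\le C\rho_n\min(1,R/L)$. Otherwise
$O_{nm}\le\rho_n+\rho_m$ and $R^{-\nu}\le C\min(\rho_n,\rho_m)$. Summing over
the two ranges gives
\be
\sum_{m\ne n}R^{-\nu}O_{nm}\le C\eta_L\rho_n,\qquad
\big\|[\bH_0,\sqrt\rho\,]\psi\big\|\le C\eta_L\|\xi\| .
\ee
The second bound uses Young's inequality, except for the far term
$\sqrt{\rho_n}\sum_mR^{-\nu}|\psi_m|$, which is at most
$C\sqrt{\rho_nw_N}\,\|\xi\|$. By (\ref{K}),
$|K_{nm}-\Omega_{n-m}\sqrt{\rho_n\rho_m}|\le CR^{-\nu}O_{nm}$. Also
$\sqrt{\rho_1}\,|f|+\|d^{-\alpha}\xi\|\le C\eta_L\sqrt X$. Therefore
(\ref{mult}) and (\ref{hilb}) yield
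\be
\langle\xi,\Omega\xi\rangle\le C\eta_LX,\qquad
\|(\bT-E)\xi\|\le C\eta_L\sqrt X .
\label{xi}
\ee
With (\ref{symb}) we get
$\sum_{d_n\ge L}d_n^{-\nu}\psi_n^2\le2^\nu\|\xi\|^2\le C\eta_LX/\kappa$, which
proves (\ref{B2}).

We can now prove (\ref{key1}) for $\lambda\ge\lambda_0$, where $\lambda_0>0$ is
any fixed number. By (\ref{B1}) it suffices to show $X\le CD^2$, with $C$
depending on $\lambda_0$. Otherwise there is a sequence of stationary states
with $N\to\infty$, $X=1$, and $D\to0$. Along a subsequence $E\to E_\infty$ and
$\psi$ converges pointwise. The limit has $\sum n^{-\nu}\psi_n^2\le1$ and
$\psi_1=0$. It solves $\bH_+\psi=E_\infty\psi$, since $X$ controls the tails of
the sums in (\ref{model}). By (A) it vanishes. For $E_\infty>0$ this
contradicts (\ref{B2}).

For $E_\infty=0$, Eq.~(\ref{xi}) gives
$\sum(\xi_{n+1}-\xi_n)^2\le\langle\xi,\bT\xi\rangle\le C(E+\eta_L)$ for every
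$L$. Together with the pointwise convergence this implies
$\sum d_n^{-\nu}(\psi_{n+1}-\psi_n)^2\to0$. Then (\ref{mult}) with $\rho=1$
becomes $\langle\psi,\Omega\psi\rangle+\sum J_n\psi_n^2=o(N)$, and both terms
are nonnegative. The second gives $\sum_{d_n\le N/4}d_n^{-\nu}\psi_n^2\to0$.
The first gives $\langle\psi,\bT\psi\rangle=o(N)$ by (\ref{symb}). Since
$\bT\ge V\ge cN^{-\alpha}$ on the chain, $N^{-\nu}\|\psi\|^2\to0$. Thus
$X\to0$, again a contradiction.

It remains to treat small $\lambda$. The next statement is the reason why long
jumps cannot bypass the barrier.

(C) {\it There is a $\delta>0$ such that for stationary states with
$E\ge E_*/2$,}
\be
|F(z)|\le CB\quad\text{for }|z|\le1,\ |\arg z|\le2\delta,\qquad
B\equiv|f|+\sum_n(1-\delta)^{n-1}|\psi_n| .
\label{sector}
\ee

Indeed, including the right end of the chain turns (\ref{stat}) into
\be
({\cal L}-E)F(z)=f\,(1\pm z^{N-1})+\int_0^1r(y)
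\left[\frac{y^{N-1}F(z/y)}{1-y}\mp\frac{z^NF(y)}{1-yz}\right]dy,
\label{finite}
\ee
where $y^{N-1}F(z/y)=\pm z^{N-1}F(y/z)$ by parity. Let $F_*$ be the maximum of
$|F|$ on the sector. Since $|F|\le B$ for $|z|\le1-\delta$, we need only
consider $|z|>1-\delta$, where $|1-z|\le3\delta$. Split the integrals in
(\ref{L}) and (\ref{finite}) at $y=1-\sqrt\delta$.

Below this point the total coefficient of $F(z)$ in the bracket of (\ref{L})
is $O(\delta/(1-y)^2)$. All other values of $F$ are taken in the disk of radius
$1-\delta$. This range contributes $O(\sqrt\delta\,F_*+B)$. Above it, every
term in the brackets is $O(F_*/(1-y))$. For the difference quotient this is
clear when $1-y\ge6\delta$, and otherwise follows from Schwarz's lemma in the
disk of radius $\min(1-y,\delta)$ about $y$. This range contributes
$O(\delta^{\alpha/2}F_*)$. Hence
$EF_*\le CB+C(\sqrt\delta+\delta^{\alpha/2})F_*$ with $C$ independent of
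$\delta$, and (C) follows for small $\delta$.

We use (C) to obtain a three-term recursion. Write $\lambda=\omega(q)$ and
$a_q=A(\pi-q)=a+O(\lambda)$. Let $\Delta$ denote the second difference, and fix
$\beta'$ with $\max(\beta,0)<\beta'<1$.

(D) {\it For small $\lambda$ there is a real sequence $U$ such that}
\begin{gather}
\Delta U_n=Q_nU_n+\frac{V_n}{a_q}(u_n-U_n),\qquad
Q_n=\frac{V_n}{a_q}-(2-2\cos q)\qquad(2\le n\le h),\label{rec}\\
|u_n-U_n|\le CB+C\sum_{m\le h}e^{-|n-m|^{\beta'}}m^{-\alpha}|u_m|
\qquad(1\le n\le h).\label{loc}
\end{gather}

To construct it, let $\varphi=(\lambda-\omega(p))u$ on $\mathbb Z$. Then
$\varphi_n=V_nu_n$ on the chain, up to the source at its two ends. Outside,
$|\varphi_{-j}|=|\int_0^1r(y)y^jF(y)dy|\le CB$ for $j\ge0$ by (C), and likewise
on the right. Put $g(p)=(\lambda-\omega(p))/(2\cos p-2\cos q)\ge a$ and
$U=g(p)u/a_q$. This gives (\ref{rec}). Moreover $u-U=G(p)\varphi$ with
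$G=(1/g-1/a_q)/(2\cos p-2\cos q)$. Since $g(q)=a_q$, the function $G$ is
analytic in $p$ and $q$ away from $p=\pi$.

Take an even cutoff $0\le\chi\le1$ of Gevrey order less than $1/\beta'$
\cite{hormander}, which vanishes near $\pi$ and equals one for
$|p|\le\pi-\delta$. The Fourier coefficients of $\chi G$ are
$O(e^{-|n|^{\beta'}})$, uniformly in small $q$. The remainder
$(1-\chi)(1-g/a_q)u$ has Fourier transform $O(B)$ by (C). This proves
(\ref{loc}), after folding the sum with the help of parity.

Consider now a sequence of stationary states with $N\to\infty$, $\lambda\to0$,
$f\to0$, and $|u_n|\le C\exp(Cn^{\beta'})$. Then $B$ stays bounded, and a
subsequence converges pointwise. We call the limit an {\it edge solution}. By
(C) its generating function is bounded in the sector. By dominated convergence
in (\ref{finite}) it solves ${\cal L}F=E_*F$.

(E) {\it An edge solution vanishes if $u_1=0$ or if $u$ is bounded.}

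The first case is (A). In the second, $(\omega(p)+v)u=0$ for $n\ge1$. Pair this
with $e^{-2\sigma n}u_n$, split $\omega=\chi\omega+(1-\chi)\omega$, and let
$\sigma\downarrow0$. The part $\chi\omega$ gives its nonnegative expectation in
the state $e^{-\sigma n}u_n$, plus
$\frac12\sum(\chi\omega)_{n-m}(e^{-\sigma n}-e^{-\sigma m})^2u_nu_m=O(\sigma)$.
Near the support of $1-\chi$ the Fourier transforms of $e^{-\sigma n}u_n$ are
uniformly bounded, so they converge weakly in $L^2$ to a function $\hat u$. The
second part thus tends to $\int(1-\chi)\omega|\hat u|^2dp/2\pi\ge0$. It follows
that $\sum v_nu_n^2\le0$, which proves (E).

To finish the proof of (\ref{key1}) we will exhibit nondecreasing weights
$\Psi_n$, with $1\le\Psi_n\le C\exp(Cn^{\beta'})$, such that for small
$\lambda$ and large $N$
\be
|u_n|\le CD\,\Psi_n\qquad(n\le h),
\label{point}
\ee
with $C=C_\eps$ if $\nu<3$. If (\ref{point}) fails, there is a sequence with
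$N\to\infty$, $\lambda\to0$, $D\to0$, and $\max_{n\le h}|u_n|/\Psi_n=1$. By (E)
and (\ref{loc}), $B$ and each fixed $u_n$ and $U_n$ tend to zero. In each of
the two cases below we show that this forces $\max|u_n|/\Psi_n\to0$.

Let first $\nu\ge3$. Take $\ell=\min(h,\lfloor1/q\rfloor)$ and
$\Psi_n=\min(n,\ell)^s$. Since $s<2\le\alpha$, Eq.~(\ref{loc}) shows that
$\sigma\equiv|U_1|+|U_2|+\max_{n\le h}|u_n-U_n|\to0$. Put $\pi_n=n^{1-s}$, and
let $\iota=1$ for $\nu=3$ and $\iota=\min(1,\nu-3)$ otherwise. The choice of $s$
gives $Q_n-\Delta\pi_n/\pi_n=O(n^{-2-\iota}+\ell^{-2})$. The Wronskian
$W_n=\pi_nU_{n+1}-\pi_{n+1}U_n$ therefore obeys
\be
|W_n-W_{n-1}|\le C\pi_n\big[(n^{-2-\iota}+\ell^{-2})|U_n|+\sigma n^{-\alpha}\big],
\qquad
U_n=\pi_n\Big(U_1+\sum_{m<n}\frac{W_m}{\pi_m\pi_{m+1}}\Big).
\label{wron}
\ee
As $\sum_{n\le\ell}n(n^{-2-\iota}+\ell^{-2})\le C$, Gronwall's inequality gives
$|W_n|\le C\sigma$ for $n\le\ell$. In this range it follows that
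$|U_n|\le C\sigma n^s$ and $|U_{n+1}-U_n|\le C\sigma n^{s-1}$.

For $\ell<n\le h$ let $Z_n=U_{n+1}-e^{iq}U_n$. Then
$Z_n=e^{-iq}Z_{n-1}+V_nu_n/a_q$ and $|U_n|\sin q\le|Z_{n-1}|$. Since
$\sum_{\ell<n\le h}V_n\le Cq$, Gronwall's inequality gives
$|Z_n|\le C\sigma\ell^{s-1}$. Altogether $|u_n|\le C\sigma\Psi_n$. This proves
(\ref{point}), and summing the squares gives (\ref{key1}).

For (\ref{key2}) we show that eigenvectors of $\bH_0$ satisfy
$|u_n|\ge cn^s|u_1|$ for $C\le n\le c\ell$. If not, there are eigenvectors with
$|u_1|=1$ and indices $n\to\infty$ such that $n/\ell\to0$ and $u_n/n^s\to0$. By
(\ref{point}) and (\ref{loc}), $\sigma$ is bounded and a subsequence tends to an
edge solution. By (\ref{wron}) its Wronskian has a limit $W_\infty$, and along
our indices $u_n/n^s\to W_\infty/(2s-1)$. Hence $W_\infty=0$, and the edge
solution obeys
\be
|W_n|\le C\sum_{m>n}m^{1-s}\big(m^{-2-\iota}|U_m|+m^{-\alpha}\big).
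\ee
With (\ref{wron}), any bound $U_n=O(n^{s'})$, $s'\le s$, improves to
$O(1+n^{s'-\iota/2})$. After finitely many steps $u$ is bounded, contrary to (E).

A unit vector $u$ in the span of the modes with $\lambda_j\le\lambda$ satisfies
$u_n^2\le2[\sum_m(u_{m+1}-u_m)^2]^{1/2}\le2\sqrt{\lambda/a}$. Hence
$\sum_{\lambda_j\le\lambda}(\psi^{(j)}_n)^2\le2\sqrt{\lambda/a}$. Choosing
$n=\lfloor c\lambda^{-1/2}\rfloor$ proves (\ref{key2}) for small
$\lambda\ge N^{-2}$. For larger $\lambda$ it follows from $\cW\le1$.

Let now $\nu<3$ and $\ell=\min(h,\lambda^{-1/\alpha})$, so that
$S(\lambda)\asymp\ell^\beta$ for large $\ell$. Let $L$ be the least integer with
$\eta_L\le c_1\lambda$, and $L=\infty$ if $\lambda=0$. Define
\be
\varkappa_n^2=\max(|Q_n|,\eps^2n^{-\alpha}),\quad
\phi_n=\frac{\varkappa_n+Q_n/\varkappa_n}2+C\varkappa_n^2,\quad
\ln\Psi_n=3\ln^2n+\!\!\sum_{m<\min(n,2L)}\!\!(\phi_m+m^{-\alpha}).
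\ee
For $n\le2L$ we have $\varkappa_n^2+n^{-\alpha}\le C\eta_n\le Cn^{-\alpha/2}$.
The first term of $\phi_n$ lies between $0$ and
$\sqrt{(Q_n)_+}+\eps n^{-\alpha/2}$, and it vanishes for $n>C\ell$. Thus
$|\ln\Psi_n-\ln\Psi_m|\le C|n-m|^\beta$. Along the sequence considered after
(\ref{point}), Eq.~(\ref{loc}) then gives $|u_n-U_n|\le Cn^{-\alpha}\Psi_n$.

Put $Y_n=(U_n,(U_n-U_{n-1})/\varkappa_n)$. At fixed $\varkappa_n$, one step of
the homogeneous part of (\ref{rec}) multiplies $Y_n$ by
\be
\begin{pmatrix}1+Q_n&\varkappa_n\\ Q_n/\varkappa_n&1\end{pmatrix}.
\ee
For large $n$ this matrix has norm at most $e^{\phi_n}$, if the constant in
$\phi_n$ is large enough. Passing from $\varkappa_n$ to $\varkappa_{n+1}$ costs
a factor $1+C_\eps/n$, which the term $3\ln^2n$ absorbs. For large $n_0$ and
$n_0\le n<\min(2L,h)$ we obtain
\be
\frac{|Y_{n+1}|}{\Psi_{n+1}}\le e^{-n^{-\alpha}}\frac{|Y_n|}{\Psi_n}
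+C_\eps n^{-3\alpha/2}.
\ee
By induction
$|Y_n|/\Psi_n\le\max(|Y_{n_0}|/\Psi_{n_0},\,2C_\eps n_0^{-\alpha/2})$. Since
$n_0$ is arbitrary, $u_n/\Psi_n\to0$ uniformly for $n\le\min(2L,h)$. For
$2L<n\le h$, Eq.~(\ref{B2}) gives $|u_n|\le n^{\nu/2}\sqrt X=o(n^{\nu/2}\Psi_L)$,
while $\Psi_n\ge n^2\Psi_L$. This proves (\ref{point}).

Next, $\min(L,h)$ is at most $C\ell$ for $\alpha<1$ and at most $C\ell^4$ for
$\alpha\ge1$. In both cases $\sum_{n\le\min(L,h)}\eta_n=o(\ell^\beta)$. Since
$Q_n=(V_n-\lambda)/a+O(\lambda V_n+\lambda^2)$, we find
$\ln\Psi_{\min(L,h)}\le(1+C\eps)S(\lambda)$ for large $\ell$. Moreover
$\|\psi\|^2\le CN\ell^4X$, by (\ref{B1}) and the trivial bound $N^\nu X$. With
(\ref{B2}) and (\ref{point}) this proves (\ref{key1}), after rescaling $\eps$.

For (\ref{key2}) we use a maximum principle, with the new choices
\be
\varkappa_n^2=\frac{[(1-\eps)V_n-\lambda]_+}a,\qquad
\Psi_n=n\exp\sum_{m<n}\varkappa_m .
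\ee
Let $n_1$ be the last index $n\le h$ with $(1-\eps)V_n\ge\lambda$. Since
$\varkappa_n$ decreases,
$\Delta\Psi_n/\Psi_n\le2\cosh\varkappa_n-2+(2/n)\sinh\varkappa_n
=\varkappa_n^2+o(V_n)$ for large $n$. On the other hand, for small $\lambda$ an
eigenvector with $\lambda_j\le\lambda$ has $Q_n\ge\varkappa_n^2+\eps V_n/(2a)$
for $n\le n_1$. Normalize it by $|u_1|=1$ and let
$\sigma=\max_{n_1\le n\le h}|u_n|/\Psi_n$. We claim that
\be
|u_n|\le\Theta_n\equiv\Lambda+2\sigma\Psi_n\qquad(n\le h),
\label{barrier}
\ee
where $\Lambda$ depends only on $\nu$ and $\eps$.

By (\ref{point}) we have $B\le C_\eps$. We can choose first a large $n_0$, and
then a large $\Lambda$ such that $|u_n|\le\Lambda/2$ for $n\le n_0$. Suppose
that $\vartheta=\max|u_n|/\Theta_n>1$. For $n\ge n_0$, Eq.~(\ref{loc}) gives
$|u_n-U_n|\le\eps'\vartheta\Theta_n$, where
$\eps'=C_\eps(\Lambda^{-1}+n_0^{-\alpha})$ is as small as we wish. Because
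$|u_n|\le\Theta_n/2$ for $n\le n_0$ and for $n\ge n_1$, the maximum of
$|U_n|/\Theta_n$ on $[n_0,n_1]$ is attained at an interior point. There
\be
Q_n-C\eps'V_n\le\frac{\Delta U_n}{U_n}\le\frac{\Delta\Theta_n}{\Theta_n}
\le\varkappa_n^2+o(V_n),
\ee
which is impossible. This proves (\ref{barrier}).

If $\sigma\to0$ along a sequence with $N\to\infty$ and $\lambda\to0$, then
(\ref{barrier}) would give a bounded edge solution with $|u_1|=1$. By (E),
$\sigma$ is therefore bounded below. This means
$(\psi_1^{(j)})^2\le C_\eps\sum_{n=n_1}^h(\psi_n^{(j)}/\Psi_n)^2$. Summing over
$j$ yields $\cW(\lambda)\le C_\eps\exp(-2\sum_{m<n_1}\varkappa_m)$. The last
sum is at least $(1-C\sqrt\eps)S(\lambda)-C$, which completes the proof of
(\ref{key2}).

We turn to the dynamics, for which we need the number $\cN(\lambda)$ of modes
with $\lambda_j\le\lambda$. It satisfies
\be
\cN(\lambda)\le CN\sqrt\lambda,\qquad
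\cN(\lambda)\sim\frac N\pi\sqrt{\frac\lambda a}\quad
\text{if }\lambda\to0,\ \lambda N^{\min(\alpha,2)}\to\infty .
\label{weyl}
\ee
The upper bounds follow from $\omega+V\ge a\varsigma$ and the min-max principle.
For the lower bound use the sine modes with wave numbers up to $q$ on the
central $(1-\eps)N$ nodes. On their span
$\omega+V\le aq^2+Cq^3+C_\eps N^{-\alpha}$. A single sine mode on the central
$\eps N$ nodes shows that $\lambda_1\sim\min V\sim2^\nu N^{-\alpha}/\alpha$ for
$\nu<3$. At the bottom of the band, $\bH_0$ dominates its NNI version and so has
at most $1+N\sqrt E/2$ eigenvalues below $E$.

The traps enter through the function
\be
\tau(E)=\sum_l\frac{\gamma_l}{|E-E_l|^2}={\rm Im\,tr}\,(\bH-E)^{-1}
=\Gamma\,\|(\bH-E)^{-1}\bP\|_{\rm HS}^2 ,
\ee
which is half the Wigner delay time \cite{fyodorov}. Here HS denotes the
Hilbert--Schmidt norm. By (\ref{key1}) no eigenvector of $\bH_0$ vanishes at
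both traps, so all $\gamma_l>0$. The vector
$\psi=(\bH-E)^{-1}(|1\rangle\pm|N\rangle)$ solves (\ref{stat}) with
$f=1+i\Gamma\psi_1$. The imaginary part of $\langle\psi,(\bH-E)\psi\rangle$
shows that $|\psi_1|\le1/\Gamma$. Applying (\ref{key1}) to the real and
imaginary parts of $\psi$, we find that {\it $\tau(E)/N$ obeys the bound
(\ref{key1}) with $D$ replaced by a constant.}

In each parity sector $\bP=|e\rangle\langle e|$ has rank one, and
\be
\frac{\det(\bH-z)}{\det(\bH_0-z)}=1-i\Gamma{\cal G}(z),\qquad
{\cal G}(z)=\langle e|(\bH_0-z)^{-1}|e\rangle .
\label{det}
\ee
The sector thus contributes $\frac d{dE}\arctan(\Gamma{\cal G})$ to $\tau$.
Between its poles $\cal G$ increases from $-\infty$ to $\infty$. Consequently,
for every interval $I$ and every $j$,
\be
\Big|\frac1\pi\int_I\tau\,dE-\#\{k:E_*-\lambda_k\in I\}\Big|\le2,\qquad
\tau(E_*-\lambda_j)\ge\frac1{2\Gamma(\psi_1^{(j)})^2}.
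\label{count}
\ee

Equation (\ref{res2}) follows at once. We have
$1/\gamma_1\le\tau({\rm Re}\,E_1)$ with $0\le{\rm Re}\,E_1\le E_*-\lambda_1$.
Also $\tau\le N/\gamma_1$, so that $\gamma_1\le2\Gamma N\cW(\lambda_1)$. By
(\ref{key1}) and (\ref{key2}), $\ln(1/\gamma_1)\sim2S(\lambda_1)$, and this
Riemann sum is asymptotic to $c_\nu N^\beta$.

For the survival probability we study $\Sigma(t)=\|e^{-i\bH t}\|_{\rm HS}^2$,
starting with an upper bound. Given a small $\lambda$, call $E_l$ slow if
$\gamma_l<\eps^2\lambda$ and
${\rm Re}\,E_l\notin I\equiv[\eps\lambda,E_*-\lambda]$. Each slow eigenvalue
contributes at least $\pi-\eps$ to the integral of $\tau$ outside
$[2\eps\lambda,E_*-(1+\eps)\lambda]$. By (\ref{count}) their number is
\be
n_{\rm slow}\le\frac{\cN((1+\eps)\lambda)+N\sqrt{\eps\lambda}+5}{1-\eps}.
\label{slow}
\ee
Let $\bH'$ be the restriction of $\bH$ to the invariant subspace of the other
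eigenvalues. For every real $E$ these contribute to $\tau(E)$ at most
$\tau_*=\max_I\tau+N/(\eps^2\lambda)$. In particular their rates are at least
$1/\tau_*$.

Bring $(\bH'-E)^{-1}$ to Schur form. Its diagonal is bounded by $\tau_*$. Its
imaginary part is positive semidefinite with trace at most $\tau_*$, so the
strictly triangular part has norm at most $\sqrt2\,\tau_*$. Hence
$\|(\bH'-E)^{-1}\|\le3\tau_*$. Wei's theorem \cite{wei} states that an
m-accretive operator ${\bf M}$ with $\|({\bf M}-iE)^{-1}\|\le T$ for all real
$E$ satisfies $\|e^{-t{\bf M}}\|\le e^{\pi/2-t/T}$. We apply it to $i\bH'$. The
decreasingly ordered singular values $\sigma_k\le1$ of $e^{-i\bH t}$ then obey
\be
\sigma_k\le\exp\Big(\frac\pi2-\frac t{3\tau_*}\Big)\qquad(k>n_{\rm slow}).
\label{sing}
\ee

For $\nu\ge3$ and $k>20$ choose $\eps=1/2$ and $\lambda=(ck/N)^2$. Then
$n_{\rm slow}<k$ and $\tau_*\le CN^{\mu+1}/k^\mu$. For $k\le20$ apply the same
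argument to all of $\bH$, using $\tau\le CN^{\mu+1}$. Summing $\sigma_k^2$ and
using Schur's inequality gives
\be
\sum_le^{-2\gamma_lt}\le\Sigma(t)\le CN(N/t)^{1/\mu}\qquad(t>0).
\label{sandwich}
\ee
At $t=1/\gamma_l$ the left side is at least $e^{-2}l$, so
$\gamma_l\ge cl^\mu/N^{\mu+1}$.

For the opposite bound put $z=E_*+i\lambda$, with $\lambda\ge N^{-2}$ small.
Since $s+1/2<2$, a dyadic summation of (\ref{key2}) gives
${\rm Im}\,{\cal G}(z)\le C\lambda^{s-1/2}$. In each sector, (\ref{det}) at
$\bar z$ and at $z$ yields
\be
\prod_l\Big(1-\frac{4\lambda\gamma_l}{|z-E_l|^2}\Big)
=\left|\frac{1-i\Gamma{\cal G}(\bar z)}{1-i\Gamma{\cal G}(z)}\right|^2
\ge1-4\Gamma\,{\rm Im}\,{\cal G}(z).
\ee
Therefore $\sum_l\lambda\gamma_l/|z-E_l|^2\le C\lambda^{s-1/2}$. The eigenvalues
with $|z-E_l|>3\lambda$ thus contribute less than $\pi$ to the integral of
$\tau$ over $[E_*-\lambda,E_*]$. By (\ref{count}), at least $\cN(\lambda)-3$
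eigenvalues lie within $3\lambda$ of $z$, and their rates add up to at most
$C\lambda^{s+1/2}$. For $\lambda=(Cl/N)^2$ there are at least $2l$ of them.
This gives $\gamma_l\le Cl^\mu/N^{\mu+1}$ for $l\le cN$. For $cN<l\le N/2$ the
same bound follows from $\sum_l\gamma_l=2\Gamma$. By (\ref{sandwich}),
$\Sigma(t)\asymp N(N/t)^{1/\mu}$ for $N\le t\le N^{\mu+1}$.

For $\nu<3$, if $\lambda\to0$ and $\lambda N^\alpha\to\infty$, then
\be
2S(\lambda)\sim\frac2{\sqrt a}\int_0^\infty
\sqrt{\Big(\frac{x^{-\alpha}}\alpha-\lambda\Big)_+}\,dx
=b_\nu\Big(\frac a\lambda\Big)^{\beta/\alpha}.
\ee
Define $\lambda_\pm$ by
$(1\pm2\eps)\,b_\nu(a/\lambda_\pm)^{\beta/\alpha}=\ln(t/N)$. In the regime of
(\ref{res3}) both satisfy these two conditions. For $\lambda=\lambda_+$ we have
$t/\tau_*\ge(t/N)^{c\eps}$, so (\ref{sing}) gives
$\Sigma(t)\le n_{\rm slow}+o(N\sqrt{\lambda_+})$.

For the lower bound let $\xi=(e^{-i\bH t}-e^{-i\bH_0t})\psi^{(j)}$. Then
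$\frac d{dt}\|\xi\|^2\le2\Gamma\|\bP\xi\|(\|\bP\psi^{(j)}\|-\|\bP\xi\|)
\le\Gamma(\psi_1^{(j)})^2$. Summing over $\lambda_j\le\lambda_-$ gives
\be
\sqrt{\Sigma(t)}\ge\sqrt{\cN(\lambda_-)}-\sqrt{\Gamma t\,\cW(\lambda_-)} .
\ee
By (\ref{key2}), $t\,\cW(\lambda_-)\le N(t/N)^{-c\eps}=o(\cN(\lambda_-))$.
Inserting (\ref{weyl}) and (\ref{slow}) and letting $\eps\to0$ shows that
$\Sigma(t)/N$ is asymptotic to the right side of (\ref{res3}).

It remains to remove the two trap nodes from the average. Since $\bH$ is a
symmetric matrix, $-\Sigma'(t)=2\Gamma\|e^{-i\bH t}\bP\|_{\rm HS}^2$, and this
is nonincreasing in $t$. Hence
\be
0\le\Sigma(t)-(N-2)\Pi_M(t)\le2\|e^{-i\bH t}\bP\|_{\rm HS}^2
\le\frac{2\Sigma(t/2)}{\Gamma t}.
\ee
In both regimes $t\ge N$ and $\Sigma(t/2)\le C\Sigma(t)$, so the relative error
is $O(1/N)$. This completes the proof of (\ref{res1})--(\ref{res3}).

The classical walk shows none of this slowing down. Its generator is
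$-(\bH_0+\Gamma\bP)$, and every additional bond increases the quadratic form of
$\bH_0$. Comparison with the NNI chain bounds the classical mean survival
probability by $e^{-ct/N^2}$ for all $\nu>1$. At $t=N^3$ it is exponentially
small in $N$, whereas for $\nu=2$ the coherent excitation still survives with
probability $\Pi_M\sim1/\ln N$.

Our results also bear on the numerics of Ref.~\cite{mpb} and on the Rydberg
experiment proposed in Ref.~\cite{rydberg}. Exponents $\mu>2$ fitted for $\nu>3$
are finite-size values, since the asymptotic exponent is $2$. For $\nu=3$ the
increase is real, and the longest lifetime exceeds the $N^3$ of short-range
chains by a factor of order $N^{0.97}$. This is compatible with the two orders
of magnitude reported there for $N=100$. We do not obtain the prefactors in
(\ref{res1}) or an explicit threshold for $N$, because parts of the proof use
compactness. An experiment also has to realize the diagonal terms of
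(\ref{model}), as a single magnon in an isotropic Heisenberg chain does. With
uniform on-site energies the barrier $V$ is absent.

To summarize, the slow trapping caused by LRI is due to a boundary potential
$n^{1-\nu}/(\nu-1)$ that repels the states at the top of the band. It leaves the
NNI exponents unchanged for $\nu>3$ and produces the exponent
$\mu=1+\sqrt{1+2/\ln2}$ for dipolar couplings. For $1<\nu<3$ it turns trapping
into tunneling, with a logarithmic decay of the survival probability and
stretched-exponential lifetimes. Neither the exponents nor the constants
$b_\nu$ and $c_\nu$ depend on the trapping strength.

\end{document}
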